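\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,bm,cite}
\newcommand{\Wi}{\text{Wi}}
\newcommand{\Ku}{\text{Ku}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}
\title{Relaxation of polymer chains in time-correlated random flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The approach to statistical equilibrium of a Hookean bead-spring chain is studied in a smooth random flow which need not be Gaussian, isotropic or $\delta$-correlated. Throughout the coiled state, the relaxation time $T$ of the distribution of the elongation is proved to satisfy $1/T=\max_{0\le s\le2}[s/\tau-L(s)]$, where $\tau$ is the longest elastic time of the chain and $L$ is the generalized Lyapunov exponent. The assumptions on the flow are verified for renewing flows, for Ornstein-Uhlenbeck gradients, and for the randomly forced two-dimensional Navier-Stokes equations. In each case $T$ diverges quadratically at the coil-stretch transition. For a Rouse chain in the Batchelor-Kraichnan flow the algebraic correction to the exponential decay is also determined.
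\end{abstract}

\section{Introduction}

A flexible polymer in a chaotic flow is unraveled by the strain and pulled back by its elasticity. The balance is measured by the Weissenberg number $\Wi=\lambda\tau$, where $\lambda$ is the Lyapunov exponent of the flow and $\tau$ is the longest elastic time of the molecule. For $\Wi<1$ the probability density function (pdf) of the elongation $R$ has a stationary limit. Balkovsky {\it et al.}~\cite{BFL} and Chertkov~\cite{Chertkov} found that this limit has a tail $R^{-1-q}$. In a general random flow $q$ solves $L(q)=q/\tau$, where $L$ is the generalized Lyapunov exponent~\cite{BFL,BCM}.

Much less is known about the time $T$ needed to reach the stationary pdf. Celani, Musacchio and Vincenzi~\cite{CMV} diagonalized the Fokker-Planck operator of a Hookean dumbbell in the $d$-dimensional Batchelor-Kraichnan flow and obtained
\begin{equation}\label{eq:CMV}
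\frac{\tau}{T}=\begin{cases}
2\,[1-(d+2)\Wi/d], & \Wi\le d/(d+4),\\[0.1cm]
d(1-\Wi)^2/(4\Wi), & d/(d+4)\le \Wi<1.
\end{cases}
\end{equation}
They proposed the Rouse chain as an open problem. The calculation was later extended, in the same flow, to finitely extensible dumbbells~\cite{MAV} and to conformation-dependent drag~\cite{CPV}. For chains in a $\delta$-correlated flow a diffusion equation is available~\cite{PAV}, and the slow convergence seen in recent simulations has been interpreted by means of the dumbbell spectrum~\cite{Dey}. In flows with memory the stationary exponent has been computed for a renewing model~\cite{MV}. To our knowledge, however, the relaxation time in such flows has only been measured numerically~\cite{CPV,WG,PPV}. The obstacle is that the pdf of $R$ no longer obeys a closed equation.

Here we show that
\begin{equation}\label{eq:main}
\frac1T=\max_{0\le s\le 2}\left[\frac{s}{\tau}-L(s)\right]
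\end{equation}
for any number of beads and for a wide class of flows, which includes solutions of the stochastic Navier-Stokes equations. Equation~\eqref{eq:CMV} is the case of two beads and $L(s)=\lambda s(1+s/d)$.

Related exponents occur in probability theory. Bardet {\it et al.}~\cite{BGM} used moment exponents to bound from above the Wasserstein distance to equilibrium of a scalar Ornstein-Uhlenbeck process with switching coefficients. A constrained extremum like~\eqref{eq:main} also governs branching processes in a random environment and exponential functionals of L\'evy processes~\cite{GL,PPS}. The main difficulty in the present problem is the lower bound, since one must exclude cancellations which could make the averaged pdf converge faster. We overcome it by a differential inequality for $\av{\ln R}$, which requires no Markov property.

Sections 2 and 3 specify the chain and the flow. The stationary state is constructed in Section 4, and the results on relaxation are stated in Section 5. Section 6 applies them to flows with memory, and Section 7 concludes. The longer proofs are in the appendices.

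\section{Bead-spring chain model}

Consider $N+1$ beads joined by $N$ Hookean springs and carried along a fluid trajectory, on which the velocity gradient is $\sigma(t)$. The normal modes $\bm X_p\in\mathbb R^d$, $d\ge2$, scaled by their equilibrium amplitude, obey~\cite{Bird}
\begin{equation}\label{eq:modes}
\dot{\bm X}_p=\sigma(t)\bm X_p-\frac{\bm X_p}{\tau_p}+\sqrt{\frac{2}{\tau_p}}\,\bm\xi_p,
\qquad p=1,\dots,N.
\end{equation}
The $\bm\xi_p$ are standard white noises, independent of each other and of the flow. In suitable units the end-to-end vector is
$$
\bm R=\sum_p c_p\bm X_p,\qquad \sum_p c_p^2=1.
$$
In the Rouse model $\tau_p\propto\sin^{-2}[p\pi/(2N+2)]$, while $c_p\propto\cot[p\pi/(2N+2)]$ for odd $p$ and $c_p=0$ for even $p$. We use only that $\tau\equiv\tau_1\ge\tau_p>0$ and $c_1\neq0$. The dumbbell corresponds to $N=1$.

The initial configuration $\bm X^0\in\mathbb R^{Nd}$ is independent of the flow and of the noises, and for some $\kappa>0$ it satisfies the matrix inequality
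\begin{equation}\label{eq:kappa}
\av{\bm X^0\otimes\bm X^0}\le\kappa\,\mathrm{Id}.
\end{equation}
Chains prepared at thermal equilibrium are standard Gaussian, so that $\kappa=1$. Multiplying $\bm X^0$ by an independent random sign affects neither~\eqref{eq:kappa} nor the pdf of $R=|\bm R|$. We therefore take the law of $\bm X^0$ to be even.

Below, $c$ and $C$ are positive constants which do not depend on time and may change from line to line.

\section{Random flow}

Let $W(t,u)$ be the deformation matrix: $\partial_tW=\sigma(t)W$, $W(u,u)=\mathrm{Id}$. For a white-in-time gradient this equation and eq.~\eqref{eq:modes} are read in the Stratonovich sense. The flow is incompressible, $\det W=1$, and statistically stationary along the trajectory. Put
$$
K_j=\max\{\|W(t,u)\|:\ t,u\in[j,j+1]\}.
$$
We make three assumptions, in which $k$ and $n$ are integers.
\begin{itemize}
\item[(H1)] All moments of $K_0$ are finite.
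\item[(H2)] For $s\ge0$ the limit
$$
L(s)=\lim_{n\to\infty}n^{-1}\ln\av{\|W(n,0)\|^s}
$$
exists and is finite. It is differentiable for $s>0$, and $\lambda\equiv L'(0^+)>0$.
\item[(H3)] For all $s,s'\ge0$ and $\epsilon>0$ there is a $C$ such that, for $0\le k\le n$,
$$
\av{\|W(n,k)\|^{s}\,\|W(k,0)\|^{s'}}\le C e^{(n-k)L(s)+kL(s')+\epsilon n}.
$$
\end{itemize}
The last condition says that the stretchings over two long consecutive intervals decouple to exponential accuracy. It does not restrict the ratio of the correlation time to $\tau$ or to $1/\lambda$.

In the Batchelor-Kraichnan flow, $\ln|W(t,0)\bm b|$ is, for every unit vector $\bm b$, a Brownian motion with drift $\lambda$ and variance $\Delta=2\lambda/d$ per unit time~\cite{FGV}. The deformations over disjoint intervals are independent and have all moments. Thus (H1)--(H3) hold with $L(s)=\lambda s+\Delta s^2/2$.

From now on $\Wi<1$. Define
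\begin{equation}\label{eq:gamma}
\Lambda(s)=L(s)-\frac s\tau,\qquad
\gamma=-\min_{0\le s\le2}\Lambda(s)=-\Lambda(s_*),
\end{equation}
where $s_*$ is any minimizer. The function $L$ is convex, $L(s)\ge\lambda s$, and $\Lambda'(0^+)<0$. Hence $s_*>0$ and
\begin{equation}\label{eq:range}
0<\gamma<2/\tau .
\end{equation}

\section{Stationary solution}

By stationarity, a chain of age $t$ may be released at time $-t$ and observed at time $0$. Set
$$
M_p(u)=e^{-u/\tau_p}W(0,-u),\qquad \rho_u=\|M_1(u)\|.
$$
For a given flow and a given $\bm X^0$, the modes are independent Gaussian vectors with means $M_p(t)\bm X_p^0$ and covariances
\begin{equation}\label{eq:cov}
\Sigma_p(t)=\frac2{\tau_p}\int_0^tM_p(u)M_p(u)^{\mathsf T}du .
\end{equation}
In particular
\begin{equation}\label{eq:floor}
\Sigma_p(t)\ge cK_{-1}^{-2}\,\mathrm{Id}\qquad(t\ge1).
\end{equation}

For $n\le u\le n+1$ we have $\rho_u\le K_{-n-1}\rho_n$, and $\av{\rho_n^s}=e^{n\Lambda(s)+o(n)}$. Let $0<s\le2$ and $\Lambda(s)<0$. We split the integral below into unit intervals and use the subadditivity of $x^{s/2}$. The factors $K_j$ are removed by H\"older's inequality, (H1) and the continuity of $L$. This gives, for every $\epsilon>0$,
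\begin{equation}\label{eq:tail}
\av{K_{-1}^s\Big(\rho_t^2+\int_t^\infty\rho_u^2\,du\Big)^{s/2}}\le Ce^{[\Lambda(s)+\epsilon]t}.
\end{equation}
The matrices $\Sigma_p(\infty)$ are therefore finite. The stationary state is the mixture, over the realizations of the flow, of the centered Gaussians with these covariances. By~\eqref{eq:tail} it has finite moments of every order $s\le2$ for which $\Lambda(s)<0$. We write $p_0(R)$ for its pdf of the elongation.

\section{Finite-time evolution}

Relaxation can be monitored through
$$
D(t)=\frac12\int_0^\infty|p(R,t)-p_0(R)|\,dR,\qquad
G(t)=\av{\ln R}_\infty-\av{\ln R}_t ,
$$
or through the total variation distance $D_c(t)\ge D(t)$ between the law of the whole configuration and its stationary limit. All three define the same time.

\paragraph{Theorem 1}
{\it Assume (H1)--(H3) and $\Wi<1$, and let $F$ be any of $D$, $D_c$, $|G|$.
\begin{itemize}
\item[(a)] For all $\kappa$ and $\epsilon>0$, $F(t)\le Ce^{-(\gamma-\epsilon)t}$ for $t\ge1$.
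\item[(b)] If $\kappa<2/(\gamma\tau)$, then
$$
\lim_{t\to\infty}\frac1t\ln\,\sup_{u\ge t}F(u)=-\gamma .
$$
\end{itemize}}
\medskip

The proof is in appendix~\ref{app:A}. By~\eqref{eq:range}, part (b) always covers chains released at thermal equilibrium, and so $T=1/\gamma$, which is eq.~\eqref{eq:main}.

The restriction on $\kappa$ cannot be weakened. For a dumbbell in the Batchelor-Kraichnan flow with $\Wi<d/(d+4)$, one has $\partial_t\av{R^2}=-\gamma\av{R^2}+2d/\tau$. A smooth, isotropic, compactly supported initial pdf with $\av{R^2}=2d/(\gamma\tau)$ has $\kappa=2/(\gamma\tau)$. It is orthogonal to the first excited eigenfunction of ref.~\cite{CMV}, whose eigenvalue is isolated, and it therefore relaxes strictly faster.

Because $L$ is convex, eq.~\eqref{eq:main} has two regimes, separated by
$$
\Wi_*=\lambda/L'(2).
$$

\paragraph{Weak stretching}
For $\Wi\le\Wi_*$ the maximum is at $s=2$, and $1/T=2/\tau-L(2)$. Only the growth rate of the mean square of a line element matters.

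\paragraph{Approach to the transition}
For $\Wi_*<\Wi<1$ the constraint $s\le2$ is inactive. Then $1/T$ is the Cram\'er function of the finite-time Lyapunov exponent, evaluated at $1/\tau$. In physical terms, memory of the initial state survives on those rare trajectories where stretching keeps pace with contraction. If $L(s)=\lambda s+\Delta s^2/2+o(s^2)$ with $\Delta>0$, then $s_*\to0$ as $\Wi\to1$ and
\begin{equation}\label{eq:critical}
\frac T\tau\sim\frac{2\Delta}{\lambda}\,\frac1{(1-\Wi)^2}.
\end{equation}

\paragraph{Relation with the stationary tail}
Suppose that $L$ is strictly convex, and let $q(\tau')$ be the positive root of $L(q)=q/\tau'$. The substitution $s=q(\tau')$ in~\eqref{eq:main} gives
\begin{equation}\label{eq:static}
\frac1{T(\tau)}=\max_{\tau':\ q(\tau')\le2}\ q(\tau')\left(\frac1\tau-\frac1{\tau'}\right).
\end{equation}
The relaxation time of one polymer is thus fixed by the stationary tail exponents of slower polymers in the same flow.

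\paragraph{Rouse chain in the Batchelor-Kraichnan flow}
Here $\Wi_*=d/(d+4)$, and eq.~\eqref{eq:main} shows that~\eqref{eq:CMV} holds for every $N$. In appendix~\ref{app:B} we determine the decay up to a constant factor.

\paragraph{Theorem 2}
{\it In the Batchelor-Kraichnan flow with $\Wi<1$, chains released at thermal equilibrium satisfy, for $t\ge1$,
$$
c\,t^{-\beta}e^{-t/T}\le D(t)\le D_c(t)\le C\,t^{-\beta}e^{-t/T},\qquad
\beta=\begin{cases}0,&\Wi<\Wi_*,\\ 1/2,&\Wi=\Wi_*,\\ 3/2,&\Wi>\Wi_*.\end{cases}
$$}

\section{Polymer dynamics in flows with memory}

\paragraph{Renewing flow}
Let $\sigma$ be constant on consecutive intervals of length $\tau_c$, with a uniformly distributed time origin. Its values are independent, identically distributed, bounded and statistically isotropic. Then~\cite{MV}
$$
L(s)=\tau_c^{-1}\ln\av{|e^{\tau_c\sigma}\bm b|^s},
$$
which is analytic. Incomplete intervals change $\|W\|$ by a bounded factor, so (H3) follows from independence. Theorem 1 applies whenever $\lambda>0$.

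As an example take $d=2$ and a pure strain with eigenvalues $\pm\Ku/\tau_c$ and uniformly distributed axes. Then $|e^{\tau_c\sigma}\bm b|=\cosh\Ku\,|1+e^{i\phi}\tanh\Ku|$ with $\phi$ uniform. Laplace's integral for the Legendre function $\mathrm P_\nu$ gives $\lambda\tau_c=\ln\cosh\Ku$ and
\begin{equation}\label{eq:renew}
\frac\tau T=\max_{0\le s\le2}\left[s-\Wi\,\frac{\ln \mathrm P_{s/2}(\cosh2\Ku)}{\ln\cosh\Ku}\right].
\end{equation}
Expanding $\ln|1+e^{i\phi}\tanh\Ku|$ in a Fourier series, we find
$$
\frac1{\Wi_*}=1+\frac{\sinh^2\Ku}{\cosh2\Ku\;\ln\cosh\Ku},\qquad
\frac{2\Delta}\lambda=\frac{\mathrm{Li}_2(\tanh^2\Ku)}{\ln\cosh\Ku},
$$
where $\mathrm{Li}_2$ is the dilogarithm. As $\Ku\to0$ these tend to $3$ and $2$, in agreement with~\eqref{eq:CMV}. As $\Ku\to\infty$, instead, $\Wi_*\to1$ and the amplitude in~\eqref{eq:critical} vanishes like $\pi^2/(6\Ku)$. The $\delta$-correlated formula can therefore overestimate $T$ by an arbitrarily large factor.

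\paragraph{Markovian flows}
Suppose that $\sigma(t)$ is a continuous function of a stationary Markov process $Z_t$ on a Polish space. Let $\bm b_t$ be the direction of $W(t,0)\bm b$, up to sign. Let $P$ be the transition kernel of $Y_t=(Z_t,\bm b_t)$ over unit time, and let $\mathbb E_y$ (or $\mathbb E_z$) be the average for a given initial state. We shall use the following conditions.
\begin{itemize}
\item[(M1)] There are a continuous $V(z)\ge1$ and an $\eta>0$ such that, for every $k\ge0$, $\mathbb E_z[K_0^k\,V(Z_1)^{1+\eta}]\le C_kV(z)$.
\item[(M2)] $P$ is strong Feller, that is, it maps bounded measurable functions to continuous ones. Moreover $P(y,O)>0$ for all $y$ and all nonempty open $O$.
\item[(M3)] The measures $P(y,\cdot)$ with $V\le v$ form a tight family for each $v$.
\end{itemize}

\paragraph{Lemma}
{\it If (M1)--(M3) hold and the Lyapunov exponent is positive, then (H1)--(H3) hold, $L$ is analytic, and $\Delta=L''(0)>0$.}
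\medskip

Statements of this kind go back to Arnold~\cite{Arnold}. Appendix~\ref{app:C} gives a proof by the standard compactness method for Feynman-Kac operators (see, e.g., ref.~\cite{FRS}).

\paragraph{Gaussian gradients}
Let $\sigma=\bar\sigma+Z$, where $\bar\sigma$ is a constant traceless matrix, such as a mean shear. The strain and rotation parts of $Z$ are nondegenerate Ornstein-Uhlenbeck processes, each with its own correlation time, as in ref.~\cite{BKL}. Then $|Z_t|\le e^{-ct}|Z_0|+\zeta$ on $[0,1]$, where $\zeta$ has Gaussian tails. This gives (M1) and (M3) with $V=\exp(|Z|^{3/2})$. The noise acts on all traceless matrices, and these generate all infinitesimal motions of $\bm b$. Hence (M2) follows from H\"ormander's theorem and the support theorem. Equations~\eqref{eq:main} and~\eqref{eq:critical} hold whenever $\lambda>0$.

\paragraph{Navier-Stokes flow}
On the two-dimensional torus consider
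\begin{equation}\label{eq:NS}
\partial_t\bm v+\bm v\cdot\nabla\bm v=-\nabla\Pi+\nu\nabla^2\bm v+\bm f,\qquad\nabla\cdot\bm v=0,
\end{equation}
with any $\nu>0$. The force is Gaussian and white in time. Its Fourier modes are independent, with amplitudes bounded above and below by multiples of $|\bm k|^{-\alpha}$, $\alpha>5$. The process $Z$ consists of the stationary velocity field in the Sobolev space $H^\ell$, $\alpha-2<\ell<\alpha-1$, and of the position of a uniformly distributed fluid particle.

Bedrossian, Blumenthal and Punshon-Smith proved three facts about this system. First, $\lambda>0$~\cite{BBP1}. Second, $Y$ is strong Feller and topologically irreducible, which is (M2)~\cite[Sec.~4.1]{BBP2}. Third, for small $c,\eta_0>0$ the function $V=(1+\|\bm v\|_{H^\ell}^2)\exp(\eta_0\|\nabla\times\bm v\|_{L^2}^2)$ satisfies, for every $k\ge0$,
\begin{equation}\label{eq:super}
\mathbb E_z\Big[e^{k\int_0^1\|\bm v_t\|_{H^{5/2}}dt}\sup_{t\le1}V(\bm v_t)^{\exp(ct)}\Big]\le C_kV(\bm v_0)
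\end{equation}
(see ref.~\cite{BBP2}, and eq.~(3.3) of ref.~\cite{BBP3}).

Since $H^{5/2}\subset C^1$, eq.~\eqref{eq:super} implies (M1). To check (M3), let $\bm v'$ be the solution of the forced Stokes equations with zero initial datum. The nonlinear term is bounded in $H^{\ell-1}$ by $C\|\bm v\|_{H^\ell}^2$. The heat semigroup gains $3/2$ derivatives at the integrable cost $t^{-3/4}$. Duhamel's formula then gives
$$
\|\bm v_1-\bm v_1'\|_{H^{\ell+1/2}}\le C\big(1+\sup_{t\le1}\|\bm v_t\|^2_{H^\ell}\big).
$$
By~\eqref{eq:super} the right-hand side has mean at most $CV(\bm v_0)$. The embedding $H^{\ell+1/2}\subset H^\ell$ is compact, and the law of $\bm v_1'$ does not depend on $\bm v_0$. This proves (M3).

We conclude that Theorem 1 and the critical law~\eqref{eq:critical} hold for the flow~\eqref{eq:NS}, at every viscosity and for every number of beads.

\section{Conclusions}

In the coiled state the relaxation time of a Hookean chain depends on the molecule only through $\tau$, and on the flow only through $L(s)$ for $0\le s\le2$. The two regimes and the quadratic divergence found in ref.~\cite{CMV} persist in flows with memory, including the Navier-Stokes flow. The crossover $d/(d+4)$ and the amplitude $4/d$ are replaced by $\lambda/L'(2)$ and $2\Delta/\lambda$.

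Two consequences may be useful in experiments. The time $T$ can be read off the single observable $\av{\ln R}$, which stays finite for all $\Wi<1$. It can also be predicted from stationary measurements through eq.~\eqref{eq:static}.

The analysis is restricted to passive chains with linear springs. In flows with memory it gives the exact exponential rate, but not the algebraic prefactor. It remains open whether the exponents $\beta$ of Theorem 2 hold there as well, and how finite extensibility cuts off the divergence of $T$.

\appendix

\section{Relaxation rate}\label{app:A}

\subsection{Upper bound}

Let $\mathcal N(\bm y,\Sigma)$ denote the Gaussian law and $d_{TV}$ the total variation distance. For $\Sigma'\ge\Sigma>0$,
\begin{align}
d_{TV}\big(\mathcal N(0,\Sigma'),\mathcal N(0,\Sigma)\big)&\le\tfrac12\operatorname{tr}[\Sigma^{-1}(\Sigma'-\Sigma)],\label{eq:G1}\\
d_{TV}\big(\tfrac12\mathcal N(\bm y,\Sigma)+\tfrac12\mathcal N(-\bm y,\Sigma),\mathcal N(0,\Sigma)\big)&\le\tfrac12\,\bm y\cdot\Sigma^{-1}\bm y.\label{eq:G2}
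\end{align}
Indeed, in both cases the ratio of the first density to the second is at least $e^{-x}$, where $x$ is the right-hand side. The distance is then at most $1-e^{-x}\le x$.

Fix the flow, apply these bounds to the $Nd$-dimensional Gaussians of Section 4, and average over $\bm X^0$. Using~\eqref{eq:floor} and then averaging over the flow, we obtain
$$
D_c(t)\le\av{\min\Big\{1,\ CK_{-1}^2\Big(\rho_t^2+\int_t^\infty\rho_u^2\,du\Big)\Big\}}.
$$
Since $\min\{1,x\}\le x^{s_*/2}$, eq.~\eqref{eq:tail} proves part (a) for $D_c$ and $D$.

Let $\delta=\min\{s_*,1/2\}$. The moments $\av{R^{\pm\delta}}_t$ are bounded for $1\le t\le\infty$. For the positive one this follows from~\eqref{eq:tail}. For the negative one, eq.~\eqref{eq:floor} shows that a component of $\bm R$ has conditional density at most $CK_{-1}$. Truncating $\ln R$ at $\pm B$ gives $|G|\le2BD+Ce^{-\delta B}$. With $B=2\gamma t/\delta$,
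\begin{equation}\label{eq:GD}
|G(t)|\le CtD(t)+Ce^{-2\gamma t}.
\end{equation}
This completes the proof of part (a).

\subsection{Inequality for the mean logarithm}

Let $\bm e$ be an independent, uniformly distributed unit vector, which is included in the averages. Then $\av{\ln|\bm e\cdot\bm R|}-\av{\ln R}$ is a constant depending only on $d$. Define
$$
m(t)=\sum_pc_p^2e^{-2t/\tau_p},\quad
w(t)=|W(0,-t)^{\mathsf T}\bm e|^2,\quad
a(t)=\int_0^t|m'(u)|\,w(u)\,du .
$$
Since $c_1\ne0$, both $m$ and $|m'|$ lie between two positive multiples of $e^{-2t/\tau}$.

By~\eqref{eq:cov}, $\bm e\cdot\bm R=\sqrt{a(t)}\,\xi+y$, where $\xi$ is an independent standard normal variable and $y=\sum_pc_p\,\bm e\cdot M_p(t)\bm X^0_p$. By~\eqref{eq:kappa}, the average of $y^2$ over $\bm X^0$ is at most $\kappa\,m(t)w(t)$. In the stationary state $\bm e\cdot\bm R=\sqrt{a(\infty)}\,\xi$.

For real $x$,
\begin{equation}\label{eq:chi}
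\av{\ln(\xi+x)^2}\le\av{\ln\xi^2}+x^2 .
\end{equation}
To see this, recall that $(\xi+x)^2$ is a $\chi^2$ variable with $1+2j$ degrees of freedom, where $j$ is Poisson with mean $x^2/2$. For given $j$ its mean logarithm exceeds $\av{\ln\xi^2}$ by $\sum_{i=0}^{j-1}(i+1/2)^{-1}\le2j$.

Now put
$$
H(t)=\av{\ln\frac{a(\infty)}{a(t)}}=\int_t^\infty|m'(u)|\av{\frac{w(u)}{a(u)}}du ,
$$
which is finite for $t\ge1$ by~\eqref{eq:floor} and~\eqref{eq:tail}. Equation~\eqref{eq:chi} gives, for almost every $t\ge1$,
$$
2G\ge H-\kappa m\av{w/a}=H+\frac{\kappa m}{|m'|}H' .
$$
In terms of the increasing function $\varphi=m^{-1/\kappa}$ this reads $(\varphi H)'\le2\varphi'G$. Therefore
\begin{equation}\label{eq:key}
\varphi(t)H(t)\le C+2\int_1^t\varphi'(u)\,G(u)\,du .
\end{equation}
Unlike $G$, the function $H$ is the average of a positive quantity. It can be bounded from below by retaining a single class of flow histories.

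\subsection{Dominant histories}

We claim that
\begin{equation}\label{eq:Hlow}
\liminf_{t\to\infty}t^{-1}\ln H(t)\ge-\gamma .
\end{equation}
As $H$ is decreasing, it suffices to consider integer times $n$. Let $x_*=\Lambda'(s_*)$. The definition of $s_*$ implies
\begin{equation}\label{eq:slack}
x_*\le0,\qquad(2-s_*)\,x_*=0 .
\end{equation}
Fix $\epsilon>0$, and let $E_n$ be the event
$$
|\ln\rho_n-nx_*|\le\epsilon n,\qquad
\max_{0\le k\le n}\rho_k\le e^{\epsilon n},\qquad
\max_{0\le k\le n}K_{-k-1}\le e^{\epsilon n}.
$$
As in the G\"artner-Ellis theorem, introduce the average $\av{\cdot}^*$ with weight $\rho_n^{s_*}/\av{\rho_n^{s_*}}$. Under this weight each of the three conditions fails with exponentially small probability:
\begin{itemize}
\item[(i)] For small $h$ of either sign, $\av{\rho_n^h}^*=e^{n[\Lambda(s_*+h)-\Lambda(s_*)]+o(n)}$. Chebyshev's inequality and the differentiability of $\Lambda$ give the first condition.
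\item[(ii)] We have $\rho_n\le\rho_k\,e^{-(n-k)/\tau}\|W(-k,-n)\|$. For $h>0$, (H3) yields
$$
\av{\rho_k^h}^*\le e^{k[\Lambda(s_*+h)-\Lambda(s_*)]+o(n)}
$$
uniformly in $k\le n$. Since $x_*\le0$, the bracket is at most $h\epsilon/2$ for small $h$. Thus $\rho_k>e^{\epsilon n}$ has weighted probability at most $e^{-h\epsilon n/2+o(n)}$, and we sum over $k$.
\item[(iii)] By (H1), the unweighted probability of $K_j>e^{\epsilon n}$ decays faster than any exponential. By the Cauchy-Schwarz inequality so does the weighted one.
\end{itemize}
Hence $E_n$ has weighted probability at least $1/2$ for large $n$. Removing the weight,
\begin{equation}\label{eq:PE}
\mathrm{Prob}(E_n)\ge e^{-n(\gamma+s_*x_*+2\epsilon)+o(n)} .
\end{equation}

On $E_n$ we have $a(n)\le Cne^{4\epsilon n}$. For any realization of the flow, the inequality $|W(0,-n)^{\mathsf T}\bm e|\ge\|W(0,-n)\|/2$ holds with probability at least $c$ over $\bm e$. When it does,
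$$
a(n+1)-a(n)\ge c\rho_n^2K_{-n-1}^{-2}\ge ce^{(2x_*-4\epsilon)n}.
$$
Since $x_*\le0$, it follows that $\ln[a(\infty)/a(n)]\ge cn^{-1}e^{(2x_*-8\epsilon)n}$. Multiplying by~\eqref{eq:PE} and using~\eqref{eq:slack}, we get $H(n)\ge e^{-n(\gamma+10\epsilon)+o(n)}$. This proves~\eqref{eq:Hlow}.

\subsection{Lower bound}

Let $\omega=2/(\kappa\tau)$. The hypothesis of part (b) is $\omega>\gamma$. Both $\varphi$ and $\varphi'$ lie between two positive multiples of $e^{\omega t}$. Fix $0<\theta<1$, split the integral in~\eqref{eq:key} at $\theta t$, and use part (a) on the first piece:
$$
H(t)\le Ce^{-[\gamma+(\omega-\gamma)(1-\theta)-\epsilon]t}+2\sup_{u\ge\theta t}|G(u)| .
$$
For small $\epsilon$, eq.~\eqref{eq:Hlow} shows that the first term is negligible compared with $H(t)$. Hence $\liminf t^{-1}\ln\sup_{u\ge t}|G(u)|\ge-\gamma/\theta$. Letting $\theta\to1$ proves part (b) for $|G|$.

Finally, use~\eqref{eq:GD} on $[t,2t]$ and part (a) beyond $2t$:
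$$
\sup_{u\ge t}|G(u)|\le Ct\sup_{u\ge t}D(u)+Ce^{-2(\gamma-\epsilon)t}.
$$
The lower bound passes to $D$, and then to $D_c\ge D$. Theorem 1 is proved.

\section{Algebraic prefactor}\label{app:B}

In the Batchelor-Kraichnan flow $\Lambda(s)=\Delta s(s-q)/2$, with $q=d(1-\Wi)/\Wi$. Thus $s_*=\min\{2,q/2\}$, and $\Wi=\Wi_*$ corresponds to $q=4$. Let $S_t$ be a Brownian motion from $0$ with drift $\lambda-1/\tau$ and variance $\Delta$ per unit time. Set
$$
I_t=\int_0^te^{-2S_u}du,\qquad J_t=\int_0^te^{2S_u}du .
$$

\subsection{Upper bound}

Release the chain at time $0$ from the configuration $\pm\bm x$, with a random sign, and put $\Phi_p(u)=e^{-u/\tau_p}W(u,0)$. Given the flow and the sign, mode $p$ has mean $\pm\Phi_p(t)\bm x_p$ and covariance $\Phi_p(t)\Gamma_p\Phi_p(t)^{\mathsf T}$, where
$$
\Gamma_p=\frac2{\tau_p}\int_0^t\Phi_p^{-1}\Phi_p^{-\mathsf T}du .
$$
Its contribution to the quadratic form in~\eqref{eq:G2} is $\bm x_p\cdot\Gamma_p^{-1}\bm x_p$. For $\bm x_p\ne0$, integrate the inequality $|\Phi_p^{-\mathsf T}\bm z|^2\ge(\bm z\cdot\bm x_p)^2|\Phi_p\bm x_p|^{-2}$ over time and choose $\bm z=\Gamma_p^{-1}\bm x_p$. This gives
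$$
\bm x_p\cdot\Gamma_p^{-1}\bm x_p\le\frac{\tau_p}2\Big[\int_0^t|\Phi_p\bm x_p|^{-2}du\Big]^{-1}
\le\frac{\tau}2\Big[\int_0^t|\Phi_1\bm x_p|^{-2}du\Big]^{-1}.
$$
The last expression has the law of $\tau|\bm x_p|^2/(2I_t)$. For $0<\theta\le1$, the distance between the laws issued from $\pm\bm x$ and from $0$ is therefore at most $C|\bm x|^{2\theta}\av{I_t^{-\theta}}$.

The flow has no memory, so a chain released independently with the stationary law keeps that law. By Section 4 this law has a finite moment of order $2\theta$ if $2\theta<q$. Comparing both the equilibrium and the stationary initial conditions with $\bm x=0$, we obtain
$$
D_c(t)\le C\av{I_t^{-\theta}},\qquad 0<\theta\le1,\quad 2\theta<q .
$$
Theorem 1 of ref.~\cite{PPS}, applied to the L\'evy process $2S$, states that
$$
\av{I_t^{-\theta}}=\begin{cases}
O(e^{t\Lambda(2\theta)}),&\Lambda'(2\theta)<0,\\
O(t^{-1/2}e^{t\Lambda(2\theta)}),&\Lambda'(2\theta)=0,\\
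O(t^{-3/2}e^{t\min\Lambda}),&\Lambda'(2\theta)>0.
\end{cases}
$$
We take $\theta=1$ if $q\ge4$, and $q/2<2\theta<\min\{q,2\}$ if $q<4$. The upper bound follows.

\subsection{Lower bound}

The law of $\sigma$ is invariant under transposition and time reversal. In the notation of appendix~\ref{app:A} we may therefore write $e^{-2t/\tau}w(t)=e^{2S_t}$. For the equilibrium initial condition, $\bm e\cdot\bm R$ is conditionally a centered Gaussian with variance $v_t=a(t)+z_t$, where $z_t=m(t)w(t)$. With $B$ a standard Brownian motion,
$$
dv=m\,dw=z\,[\,2(\lambda+\Delta)\,dt+2\sqrt\Delta\,dB\,].
$$
Since $z\le v$, It\^o's formula shows that the drift of $(1+v)^{-1/2}$ is at most $-(\lambda-\Delta/2)\,z(1+v)^{-3/2}$, where $\lambda-\Delta/2=\lambda(1-1/d)>0$. The martingale part has a bounded integrand.

The average of $e^{-(\bm e\cdot\bm R)^2/2}$ over $\bm e$ is a function of $R$ with values in $[0,1]$, and its mean is $\av{(1+v_t)^{-1/2}}$. Hence
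\begin{equation}\label{eq:Dlow}
D(t)\ge c\int_t^\infty\av{z_u(1+v_u)^{-3/2}}du .
\end{equation}
Let $\av{\cdot}^*$ now denote the average with weight $e^{s_*S_t+\gamma t}$, under which $S$ has drift $\Lambda'(s_*)$. Then
$$
\av{z_t(1+v_t)^{-3/2}}\ge ce^{-\gamma t}A(t),\qquad
A(t)=\av{\frac{e^{(2-s_*)S_t}}{(1+e^{2S_t}+J_t)^{3/2}}}^* .
$$
In view of~\eqref{eq:Dlow}, it remains to show that $A(t)\ge ct^{-\beta}$.

If $q>4$, then $s_*=2$ and the drift is negative, so $A(t)$ has a positive limit.

If $q\le4$ the drift vanishes. Let $E$ be the event $\max_{u\le t}S_u<1$, with the further requirement $S_t>-1$ when $q<4$. By the reflection principle, $E$ has weighted probability at least $ct^{-\beta}$. The same principle bounds the transition density of $S$, killed at level $1$, by $C(1-y)(1-y')u^{-3/2}$. It also bounds the probability of completing $E$ from $S_u=y$ by $C(2-y)(1+t-u)^{-\beta}$. The Markov property then gives
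$$
\av{J_t\,1_E}^*\le C\int_0^t(1+u)^{-3/2}(1+t-u)^{-\beta}du\le Ct^{-\beta}.
$$
The mean of $J_t$ conditional on $E$ is thus bounded. On $E$ the numerator in $A(t)$ is bounded below and $e^{2S_t}\le e^2$. Jensen's inequality, conditional on $E$, yields $A(t)\ge ct^{-\beta}$. Theorem 2 is proved.

\section{Markovian flows}\label{app:C}

By (M1), $PV\le V/2+C$. Hence $V$ is integrable in any stationary state, and (H1) follows. Replacing $V$ by $V^{1/2}$ preserves (M1)--(M3), so we may assume that $V^2$ is integrable too.

Let $\chi=\ln|W(1,0)\bm b|$, so that $|\chi|\le\ln K_0$. On measurable functions with norm $\sup|f|/V$, define
$$
Q_sf(y)=\mathbb E_y[e^{s\chi}f(Y_1)] .
$$
With $\vartheta=1/(1+\eta)$, H\"older's inequality and (M1) give, for every measurable set $A$,
\begin{equation}\label{eq:holder}
\mathbb E_y[K_0^kV(Y_1)1_A(Y_1)]\le C_kV(y)^\vartheta P(y,A)^{1-\vartheta}.
\end{equation}
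In particular $Q_s$ is a bounded operator and an entire function of $s$. Below, $s$ is real.

\paragraph{Compactness}
By~\eqref{eq:holder} and (M3), $Q_s$ is a norm limit of operators $Q_s1_F$ with $F$ compact. By the strong Feller property, every $P(y,\cdot)$ is absolutely continuous with respect to $\mu=\sum_i2^{-i}P(y_i,\cdot)$, where the $y_i$ are dense.

A bounded sequence $f_j$ supported in $F$ has a subsequence which converges weakly$^*$ in $L^\infty(\mu)$ to some $f$. Along it $Q_sf_j\to Q_sf$ pointwise. The bounded functions $g_j=\sup_{i\ge j}1_F|Q_s(f_i-f)|$ decrease to zero. By Dini's theorem $Pg_j^2\to0$ uniformly on $F$. By the Cauchy-Schwarz inequality the same holds for $Q_sg_j$. Thus $1_FQ_s1_FQ_s1_F$ is compact, and so is $Q_s^3$.

\paragraph{Leading eigenvalue}
Let $r(s)$ be the spectral radius of $Q_s$. Jensen's inequality gives $\ln r(s)\ge-|s|\av{\ln K_0}$. H\"older's inequality shows that $\ln r$ is convex, hence continuous. The Krein-Rutman theorem provides a nonnegative eigenfunction $h_s$ and a positive eigenfunctional $\pi_s$ for $r(s)$. The functional is a finite measure, because $f_j\downarrow0$ implies $Q_s^3f_j\to0$ in norm.

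By (M2) every measure $Q_s^2(y,\cdot)$ is equivalent to $\mu$. Hence $h_s>0$ everywhere, and $\pi_s$ is equivalent to $\mu$. If $f$ is a real eigenfunction for $r(s)$, then $\pi_s(Q_s^2|f|-|Q_s^2f|)=0$, which forces $f$ to have constant sign. Applied to $f-h_s\pi_s(f)/\pi_s(h_s)$, this shows that $f$ is a multiple of $h_s$. There is no Jordan block, since $\pi_s(h_s)>0$. Thus $r(s)$ is simple and isolated, and perturbation theory~\cite{Kato} makes $r(s)$ and a suitable multiple of $h_s$ analytic in $s$.

\paragraph{Conditions (H2) and (H3)}
Bounding $\|W\|$ by its action on a basis, we get for $s\ge0$
\begin{equation}\label{eq:up}
\mathbb E_z[\|W(n,0)\|^sV(Z_n)]\le CV(z)\,[r(s)+\epsilon]^n .
\end{equation}
For the converse, (M1) and Jensen's inequality give $Q_sV^\delta\le CV^{\delta\vartheta}$ for $0<\delta\le1$. By iteration, $h_s\le C_\delta V^\delta$ for every $\delta>0$. For any $p>1$, therefore,
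$$
r(s)^n\av{h_s(Y_0)}=\av{|W(n,0)\bm b|^sh_s(Y_n)}\le C_p\av{\|W(n,0)\|^{sp}}^{1/p}.
$$
Replace $s$ by $s/p$ and let $p\to1$. Together with~\eqref{eq:up}, this shows that $L$ exists and equals $\ln r$. Since $\ln r$ is differentiable across $s=0$, Chebyshev's inequality identifies $L'(0^+)$ with the Lyapunov exponent. This is (H2). Applying~\eqref{eq:up} twice, with the Markov property at time $k$, gives (H3).

\paragraph{Positivity of $\Delta$}
Normalize $h_0=1$ and $\pi_s(h_s)=1$, and let $g=\partial_sh_s|_{s=0}$. Differentiating $Q_sh_s=r(s)h_s$ once at $s=0$ gives $\mathbb E_y[\chi-\lambda+g(Y_1)]=g(y)$. Differentiating twice and integrating against the invariant law $\pi_0$ gives
$$
\Delta=\mathbb E_{\pi_0}\big[(\chi-\lambda+g(Y_1)-g(Y_0))^2\big].
$$
Suppose that $\Delta=0$. Then $\ln|W(n,0)\bm b|=n\lambda+g(Y_0)-g(Y_n)$ almost surely, for $\mu$-almost every initial state. Take $s=-d$, and choose a set $A$ on which $|g|$ and $h_s$ are bounded, with $\pi_s(h_s1_{A^c})\le1/4$. Then
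$$
\tfrac12\le1-2\pi_s(h_s1_{A^c})\le r(s)^{-n}\,\pi_s\big(1_AQ_s^n(h_s1_A)\big)\le C\,r(s)^{-n}e^{-d\lambda n}.
$$
Hence $r(-d)\le e^{-d\lambda}<1$. On the other hand, $\det W=1$ implies that the spherical mean of $|W\bm b|^{-d}$ equals one, so $r(-d)\ge1$. This contradiction shows that $\Delta>0$.

\end{document}
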